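\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath}
\def\S{{\bf S}}
\def\i{{\rm i}}
\def\JH{J_{\rm H}}
\begin{document}
\title{Frustration hidden by an empty orbital in the spin-1/2 chains of MgVO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin Hamiltonian of a $d^1$ Mott insulator with empty $d$ orbitals is
derived completely through order $U^{-2}$, for any lattice and including the
Hund coupling, and is applied to MgVO$_3$. The second-neighbor transfer seen in
the conduction band of this compound is a difference of two terms. One of them
passes through the empty $3d_{yz}$ orbital of the intermediate V ion and is
largely blocked by the Coulomb repulsion, so that the one-band formula $4t^2/U$
fails already in leading order. An identity recovers the relevant transfer from
band energies and orbital weights, and a closed fourth-order formula describes
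the crossover to the one-band limit. The reported $3d_{yz}$ weight, direct V--V
transfer and standard interaction parameters lead to the estimates
$J_{1y}=8\ldots10$~meV and $J_{2y}/J_{1y}=0.12\ldots0.32$. The one-band ratio
is 0.03, and susceptibility fits gave 10~meV and about 0.24. The in-chain
frustration then exceeds the interchain one by a factor of two to four, which
reverses the earlier conclusion.
\end{abstract}
\maketitle

The ground state of a spin-1/2 chain depends sensitively on the ratio
$\alpha=J_2/J_1$ of the second- to the first-neighbor exchange, a spin gap
opening above $\alpha_c=0.24$.\cite{okamoto} For real compounds these couplings
are often obtained from a tight-binding (TB) fit of the half-filled band and the
formula $J=4t^2/U$.\cite{anderson} The more refined practice for V$^{4+}$ oxides
retains the empty $d$ orbitals and works to second order in the
transfer.\cite{kugel,mazurenko,tsirlin} Mazurenko {\em et al.}\cite{mazurenko}
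noticed for Na$_2$V$_3$O$_7$ that the one- and five-orbital fits give different
transfer integrals between the occupied orbitals.

MgVO$_3$ behaves as a chain antiferromagnet,\cite{morre,choukroun} with
$J_1\approx10$~meV and $\alpha$ near $\alpha_c$ according to
Ref.~\onlinecite{morre}. Chaplygin, Hayn and Koepernik\cite{chk} attributed the
leading exchange to direct transfer between $3d_{x^2-y^2}$ orbitals. Their
one-band fit gave $t_{1y}=125$ and $t_{2y}=20\ldots26$~meV along the chain, and
$t_x=50$ and $t_{xy}=20$~meV between the chains. They concluded that the
diagonal interchain coupling $J_{xy}$ is the main source of frustration. Their
effective frustration $(2J_{xy}+J_{2y})/J_{1y}\approx0.1$ is less than half the
measured value, and $J_{1y}$ required the large $U=6.25$~eV, which they
suspected to reflect ferromagnetic processes involving $3d_{yz}$. Later LSDA+$U$
calculations\cite{tsirlin} addressed $J_{1y}$ only and gave 128~K or $-84$~K,
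depending on the double-counting scheme. Here we derive the two terms that
follow the second-order multi-orbital formula, and we show that the $3d_{yz}$
orbital changes $J_{2y}$ far more than $J_{1y}$. All results are analytical; no
new bandstructure calculation has been made.

We use the axes and the $Bmmb$ model structure of Ref.~\onlinecite{chk}. The V
ions of a chain lie alternately at $z=\pm0.0686\,c$. With $b=5.293$~\AA\ and
$c=10.028$~\AA, the V--V bond is inclined to the chain axis by an angle $\gamma$
with $\tan\gamma=0.520$. We label the Wannier orbitals $3d_{x^2-y^2}$ and
$3d_{yz}$ by 0 and 1, the oxygen states being folded into them. The matrix
elements on the bond $(j,j+1)$ are
$$
h^{00}=-t,\qquad h^{01}=h^{10}=(-1)^jt',\qquad h^{11}=-t_b .
$$
The sign of $t'$ alternates because orbital 1 is odd under the mirror
$y\to-y$ through a V site. For direct transfer, with
$(dd\sigma,dd\pi,dd\delta)=(-V_\sigma,V_\pi,-V_\delta)$, $m=\cos\gamma$ and
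$n=\sin\gamma$, the Slater-Koster table\cite{slater} gives
\begin{align*}
t&=\tfrac34m^4V_\sigma-m^2n^2V_\pi+(n^2+\tfrac14m^4)V_\delta,\\
t'&=mn\left[\tfrac32m^2V_\sigma+(2m^2-1)V_\pi-(1-\tfrac12m^2)V_\delta\right],\\
t_b&=3m^2n^2V_\sigma-(1-4m^2n^2)V_\pi+m^2n^2V_\delta .
\end{align*}
It follows that
\begin{equation}
t'-2t\tan\gamma=mn\left[V_\pi-(1+2\tan^2\gamma)V_\delta\right].
\label{SK}
\end{equation}
Hence $t'\ge1.04\,t$ whenever $V_\pi\ge1.54\,V_\delta$: direct transfer reaches
the empty orbital at least as strongly as the occupied one. For $t=125$~meV a
pure $\sigma$ bond has $(t',t_b)=(130,135)$~meV, and the canonical
ratios\cite{andersen} $V_\sigma:V_\pi:V_\delta=6:4:1$ give about
$(180,94)$~meV.

To these elements we add the crystal-field splitting $\Delta$ and the transfers
$-t_2$, $-t_x$, $-t_{xy}$ between the orbitals 0. The interlayer transfer of
3~meV is dropped. After reversing the sign of orbital 1 on every second site,
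the Bloch Hamiltonian at $p=k_xa$, $q=k_yb/2$ is
\begin{gather}
h(p,q)=\begin{pmatrix}\epsilon_0&2\i t'\sin q\\-2\i t'\sin q&\epsilon_1\end{pmatrix},
\quad \epsilon_1=\Delta+2t_b\cos q,\label{Bloch}\\
\epsilon_0=-2t\cos q-2t_2\cos2q-2t_x\cos p-4t_{xy}\cos p\cos q .\nonumber
\end{gather}
The orbitals do not mix at $q=0$ and $\pi$, where the conduction band $E$
coincides with $\epsilon_0$. A one-band fit through the symmetry points therefore
returns $t=t_{1y}$, $t_x$ and $t_{xy}$ correctly. Its second-neighbor parameter,
$$
t_{2y}=\tfrac18\left[2E(\pi/2)-E(0)-E(\pi)\right],
$$
also involves $q=\pi/2$, which for $p=0$ is the point $(0,1,0)$ of
Ref.~\onlinecite{chk}. Let $w<1/2$ be the weight of orbital 1 in the conduction
band at this point, and $\Omega$ the distance to the upper band. The spectral
decomposition of Eq.~(\ref{Bloch}) reads $\epsilon_0=E+w\Omega$,
$\epsilon_1=E+(1-w)\Omega$ and $2t'=\Omega\sqrt{w(1-w)}$. We obtain
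\begin{gather}
t_2=t_{2y}+\frac{w\Omega}{4}=t_{2y}+\frac{t'}{2}\sqrt{\frac{w}{1-w}},
\label{ident}\\
\Delta=(1-2w)\Omega+2(t_2-t_x).\label{Delta}
\end{gather}
No expansion in the hybridization has been made. The mirror-odd orbital always
makes the fitted $t_{2y}$ smaller than $t_2$.

To see which of the two governs the exchange we consider, on an arbitrary
lattice with one electron per site,
\begin{align}
\hat H={}&\sum_{i\ne j}\sum_{\mu\nu\sigma}h^{\mu\nu}_{ij}
c^\dagger_{i\mu\sigma}c_{j\nu\sigma}
+\sum_{i\mu}(\Delta_\mu\hat n_{i\mu}+U\hat n_{i\mu\uparrow}\hat n_{i\mu\downarrow})
\nonumber\\
&+\sum_{i,\mu<\nu}\left[(U-\tfrac52\JH)\hat n_{i\mu}\hat n_{i\nu}
-2\JH\S_{i\mu}\S_{i\nu}\right].
\label{Hub}
\end{align}
The transfers are real, $\Delta_0=0$, and any number of empty orbitals $\mu\ge1$
with $\Delta_\mu>0$ is allowed. The interaction is the Kanamori one without pair
hopping. Two electrons in orbital 0 cost $U$. One electron in 0 and one in $\mu$
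cost $E_T^\mu=U-3\JH+\Delta_\mu$ in the triplet and $E_S^\mu=U-\JH+\Delta_\mu$ in
the singlet state. With $P_{ij}=2\S_i\S_j+1/2$ we define
$$
R^0_{ij}=\frac{1-P_{ij}}{U},\qquad
R^\mu_{ij}=\frac{1+P_{ij}}{2E_T^\mu}+\frac{1-P_{ij}}{2E_S^\mu}\quad(\mu\ge1),
$$
and $Q^\mu_{ij}$ by the same expressions with $U$, $E_T^\mu$, $E_S^\mu$ squared.

For large $U$ at fixed $h$, $\Delta_\mu$ and $0\le\JH/U<1/3$, the spin
Hamiltonian is $\hat H_2+\hat H_3+\hat H_4+O(U^{-3})$, where
\begin{align}
\hat H_2={}&-\sum_{ij\mu}(h^{\mu0}_{ji})^2R^\mu_{ij},\label{H2}\\
\hat H_3={}&\sum_{ijk}\Bigl[\sum_{\mu\nu}h^{0\nu}_{ik}h^{\nu\mu}_{kj}h^{\mu0}_{ji}
R^\nu_{ik}R^\mu_{ij}\nonumber\\
&\qquad-\sum_\mu h^{00}_{ik}h^{0\mu}_{kj}h^{\mu0}_{ji}P_{ik}Q^\mu_{ij}\Bigr],
\label{H3}\\
\hat H_4={}&-\sum_{j,\,\mu\ge1}\frac{A_{j\mu}^2}{\Delta_\mu}
-\sum_{i<j}\sum_{\mu,\nu\ge1}\frac{(B_{ij}^{\mu\nu})^2}{\Delta_\mu+\Delta_\nu},
\label{H4}\\
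A_{j\mu}={}&\sum_i\Bigl[h^{00}_{ij}h^{\mu0}_{ji}P_{ij}R^\mu_{ij}
-\sum_\nu h^{\mu\nu}_{ji}h^{\nu0}_{ij}R^\nu_{ij}\Bigr],\nonumber\\
B^{\mu\nu}_{ij}={}&h^{\mu0}_{ji}h^{\nu0}_{ij}P_{ij}(R^\mu_{ij}+R^\nu_{ij}).
\nonumber
\end{align}
Site sums run over distinct sites, and orbital sums include 0 unless restricted.
The term $\hat H_2$ is the known second-order result.\cite{kugel,mazurenko}

The derivation is by degenerate perturbation theory in the
transfer.\cite{takahashi} Let the electron of site $i$ enter orbital $\mu$ of
site $j$, keeping its spin label $i$. If the pair lasts for one intermediate
state and an electron then leaves from $\mu$, the energy denominator and the spin
factor combine to $R^\mu_{ij}$. If it lasts for two states, they combine to
$Q^\mu_{ij}$. For $\mu=0$ the factor $1-P_{ij}$ accounts for either electron
leaving. If $\mu\ge1$ and the resident electron leaves instead, the two fermions
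are interchanged, the factor is $-P_{ij}R^\mu_{ij}$, and site $j$ remains excited.
A process of $l$ hops carries the sign $(-1)^{l-1}$.

Two hops that restore the orbital ground state give Eq.~(\ref{H2}). Three such
hops must circle a triangle, and a directed triangle has six time orders. Three
of them are of the type $i\to j$, $j\to k$, $k\to i$, a round trip that gives the
first line of Eq.~(\ref{H3}). The other three are of the type $i\to j$, $k\to i$,
$j\to k$. There site $j$ is doubly occupied in both intermediate states and the
electrons $i$ and $k$ are interchanged, which gives the second line.

Every hop out of a singly occupied configuration creates a polar state, whose
energy is of order $U$. Terms of fifth and higher order therefore have at least
three polar denominators. So do the fourth-order terms, including the
normalization term, unless the middle state is singly occupied and orbitally
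excited. Such a state is reached by two hops on one bond. Site $j$ alone is
excited to $\mu$ either when a neighbor's electron enters $\mu$ and the resident
replaces it, or when the resident visits a neighbor and returns into $\mu$. These
are the two terms of $A_{j\mu}$, and different neighbors add coherently. Both
sites are excited when they trade electrons, in either time order, which gives
$B^{\mu\nu}_{ij}$. This proves Eq.~(\ref{H4}) and the order of the remainder. Note
that the expansion does not require $t'\ll\Delta$, but only
$|h|\ll U$ and $h^2/U\ll\Delta$.

For MgVO$_3$ we write $R^1_{ij}=r_++r_-P_{ij}$ and
$Q^1_{ij}=\rho_++\rho_-P_{ij}$, with
$$
r_\pm=\tfrac12(E_T^{-1}\pm E_S^{-1}),\qquad
\rho_\pm=\tfrac12(E_T^{-2}\pm E_S^{-2}).
$$
The two cyclic permutations of three spins 1/2 add up to
$P_{12}+P_{23}+P_{13}-1$. By this identity the terms of $\hat H_3$ that contain
only orbital 0 cancel on every triangle. Orbital 1 can occur only on the middle
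site of three consecutive ions 1, 2, 3 of a chain. The product of the three
transfers is then $+t_2t'^2$, and up to a constant the triangle contributes
\begin{align*}
&t_2t'^2\left[\{R^0_{13},R^1_{12}+R^1_{23}\}-P_{13}(Q^1_{12}+Q^1_{23})\right]\\
&\quad=-t_2t'^2\Bigl[\Bigl(\frac{4r_++2r_-}{U}+2\rho_++\rho_-\Bigr)P_{13}\\
&\hspace{9em}+\rho_-(P_{12}+P_{23})\Bigr].
\end{align*}
In $\hat H_4$ the alternating sign of $t'$ removes the spin-independent part of
$A$, leaving $A_{21}=\pm\lambda(P_{12}-P_{23})/2$ with
$$
\lambda=2t'\left[t\,(r_++1/U)-t_br_-\right].
$$
Thus $A_{21}^2=\lambda^2(3-P_{12}-P_{23}-P_{13})/4$ and $B^2=4t'^4Q^1$. The single
orbital excitations generate precisely the Majumdar-Ghosh\cite{majumdar}
combination, with $\alpha=1/2$. Each first-neighbor bond belongs to two triples,
so that the Heisenberg couplings, complete through order $U^{-2}$, are
\begin{align}
J_{1y}&=\frac{4t^2}{U}-4t'^2\Bigl[r_-+\Bigl(t_2+\frac{t'^2}{\Delta}\Bigr)\rho_-\Bigr]
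+\frac{\lambda^2}{\Delta},\label{J1}\\
J_{2y}&=\frac{4t_2(t_2-\kappa)}{U}+\frac{\lambda^2}{2\Delta},\label{J2}\\
\kappa&=\frac{t'^2}{4}\Bigl(\frac{6}{E_T}+\frac{2}{E_S}+\frac{3U}{E_T^2}
+\frac{U}{E_S^2}\Bigr),\nonumber
\end{align}
together with $J_x=4t_x^2/U$ and $J_{xy}=4t_{xy}^2/U$. The leading term of
$J_{2y}$ contains $t_2$ and not the fitted $t_{2y}$. In the band picture the path
through orbital 1 costs only $\Delta$, whereas in the insulator the electron
meets the resident of the middle site and pays $E_T$ or $E_S$.

The passage between these two situations can be followed for a single chain with
$\JH=0$ and arbitrary $\Delta/U$. We count $t_2$ as a quantity of second order and
evaluate $J_{2y}/2$ completely in fourth order, as the matrix element between
$\downarrow\uparrow\uparrow$ and $\uparrow\uparrow\downarrow$. The terms
containing $t_2$ are those of Eq.~(\ref{J2}). In the others both electrons cross
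the middle site. The down electron uses orbital 0 or 1, with amplitude $t^2$ or
$-t'^2$. The up electron uses orbital 1, with amplitude $-t'^2$, or crosses as a
hole in orbital 0, with amplitude $-t^2$. The sign of the fermion interchange
cancels that of the fourth order. Of the six time orders, two have successive
crossings and four have overlapping ones. Their energy denominators are summed in
Table~\ref{Paths}.

\begin{table}[b]
\caption{Sums of inverse energy denominators for $\JH=0$, with $W=U+\Delta$ and
$X=(1/U+1/W)^2$. The first column gives the orbitals used by the down and the up
electron.}
\label{Paths}
\begin{ruledtabular}
\begin{tabular}{cccc}
Orbitals&Amplitude&Successive&Overlapping\\
\hline
1, 1&$t'^4$&$2/(UW^2)$&$4/[W^2(3U+2\Delta)]$\\
0, 1&$-t^2t'^2$&$2/(U^2W)$&$X/(3U+\Delta)$\\
1, 0&$t^2t'^2$&$2/(U^2W)$&$X/\Delta$\\
0, 0&$-t^4$&$2/U^3$&see text\\
\end{tabular}
\end{ruledtabular}
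\end{table}

In the last row the overlapping orders pass through the ground manifold and are
replaced by the normalization term. This is half the anticommutator of the
second-order operators with single and with squared denominators, and its matrix
element is $(2t^2/U)(2t^2/U^2)$. Altogether
\begin{align}
J_{2y}={}&\frac4U\Bigl(t_2-\frac{t'^2}{W}\Bigr)^2-\frac{4t_2t'^2}{W^2}
+\frac{8t'^4}{W^2(3U+2\Delta)}\nonumber\\
&+\frac{6t^2t'^2UX}{\Delta(3U+\Delta)}+\frac{4t^4}{U^3}.
\label{cross}
\end{align}
For $\Delta\gg U$ the bracket becomes $t_2-t'^2/\Delta$, which is $t_{2y}$ to this
order, and the one-band result $4t_{2y}^2/U+4t^4/U^3$ is recovered. For
$U\gg\Delta$ one returns to Eq.~(\ref{J2}). The one-band formula thus requires the
empty level to lie high compared with $U$. It is not enough that the conduction
band be isolated.

In fact the dispersion of that band does not determine the frustration at all.
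For any band $E(p,q)$ choose $\epsilon_1=E+\Delta_0$ and
$\epsilon_0=E+4t'^2\sin^2q/\Delta_0$ in Eq.~(\ref{Bloch}). The matrix $h-E$ is
positive semidefinite and of rank one, so the lower band is exactly $E$. It is
isolated once $\Delta_0$ exceeds its width. Yet $t_2=t_{2y}+t'^2/\Delta_0$ can
take any value above $t_{2y}$, the splitting $\Delta=\Delta_0-2t'^2/\Delta_0$ being
positive for large $\Delta_0$. At $\JH=0$ and large $U$ one has
$\alpha\to(t_2/t)^2$. A pure cosine band, for which the one-band description gives
$\alpha\to0$, can therefore belong to the dimerized Majumdar-Ghosh chain.

To quantify the effect in MgVO$_3$ we need $w$. Ref.~\onlinecite{chk} reports
$3d_{yz}$ weights of up to 20 percent in the conduction band. We take this value
to be reached on the line $p=0$, though not necessarily at $q=\pi/2$. On that line
$$
\epsilon_1-\epsilon_0=D+K\cos q+4t_2\cos^2q,
$$
with $D=(1-2w)\Omega$ and $K=2t+2t_b+4t_{xy}$. A weight of 0.2 means
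$\epsilon_1-\epsilon_0=3t'\sin q$, which requires $D\le(9t'^2+K^2)^{1/2}$. Since
$1-2w=D/(D^2+16t'^2)^{1/2}$, we find $w\ge0.095$ for the pure $\sigma$ bond and
$w\ge0.139$ for the canonical one. We therefore consider $w=0.1$ and $0.2$. For the
interactions we adopt without adjustment $U=5$~eV and $\JH=0.68$~eV, the values
used for $d^1$ vanadium perovskites.\cite{pavarini}

\begin{table}
\caption{Parameters of MgVO$_3$ from Eqs.~(\ref{ident}), (\ref{Delta}), (\ref{J1})
and (\ref{J2}) for $t_{2y}=23$~meV. Energies are in meV. In all columns
$J_x=2.0$ and $2J_{xy}=0.64$.}
\label{Js}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&One band&\multicolumn{2}{c}{$w=0.1$}&\multicolumn{2}{c}{$w=0.2$}\\
\hline
$t'$&&130&180&130&180\\
$\Omega$&&867&1200&650&900\\
$\Delta$&&683&966&401&576\\
$t_2$&23&44.7&53.0&55.5&68.0\\
$\kappa$&&14.3&24.8&15.9&28.5\\
$\lambda$&&12.9&17.9&13.3&18.6\\
$J_{1y}$&12.5&10.1&8.4&9.9&7.7\\
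$J_{2y}$&0.42&1.21&1.36&1.98&2.45\\
$J_{2y}/J_{1y}$&0.03&0.12&0.16&0.20&0.32\\
$J_{2y}/2J_{xy}$&0.66&1.9&2.1&3.1&3.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are collected in Table~\ref{Js}. The Hund term lowers $J_{1y}$ to the
measured size, as anticipated in Ref.~\onlinecite{chk}. At the same time $J_{2y}$
grows by a factor of three to six. The terms $\hat H_3$ and $\hat H_4$ matter
here, since the second-order multi-orbital value $4t_2^2/U$ is too large by 25 to
65 percent. The remaining terms are small: both $t'/E_T$ and $\lambda/\Delta$ stay
below 0.06, and at $\JH=0$ Eqs.~(\ref{cross}) and (\ref{J2}) differ by less than
0.05~meV.

The inequality $J_{2y}>2J_{xy}$ holds in the whole range $0.095\le w\le0.2$,
$130\le t'\le180$~meV, $t_{2y}\ge20$~meV. There $\Delta>0.39$~eV, so that
$\kappa<0.945\,t'^2/{\rm eV}$, while $t_2>20~{\rm meV}+0.16\,t'$. The resulting
lower bound on $t_2(t_2-\kappa)$ is a product of two positive concave functions of
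$t'$ and takes its minimum at an endpoint. That minimum is 887~meV$^2$, which
exceeds $2t_{xy}^2=800$~meV$^2$ even before the positive $\lambda^2$ term is added.
With that term the inequality still holds, narrowly, at $w=0.05$ for both values
of $t'$. As a further check, Eq.~(\ref{Bloch}) implies that the values of $t_{2y}$
extracted at $p=0$ and $p=\pi$ differ by about $wt_x=5\ldots10$~meV. This is the
only parameter for which Ref.~\onlinecite{chk} quotes an interval, 6~meV wide,
although its origin is not stated there.

Unlike the formulas, the numbers in Table~\ref{Js} are estimates. They identify
the reported atomic weight with a Wannier weight, and they take $t'$ from direct
transfer alone. The first form of Eq.~(\ref{ident}) does not need the latter
assumption if $\Omega$ is known. Of the omitted orbitals, $d_{zx}$ and $d_{xy}$ are
odd in $x$ and do not mix with orbital 0 along the chain. The direct transfer to
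the higher $d_{3z^2-r^2}$ level is at most $0.34\,t$ for the two bonds considered,
and lowers $t_2$ by about 3~meV or less. Pair hopping would replace $U$ by
$U-\JH^2/(U+2\Delta)$ in second order, a change below 2 percent. A second-neighbor
transfer $t''$ between the orbitals 0 and 1 would add $-4t''^2r_-$ to $J_{2y}$, and
would have to exceed about 60~meV to restore the earlier hierarchy in any column.
Finally, the experimental $\alpha$ stems from a fit that neglects $J_x$, so the
comparison with it is only indicative.

Thus, the small second-neighbor transfer in the conduction band of MgVO$_3$ results
from a cancellation, most of which the Coulomb repulsion removes. That an empty
orbital can control the further-neighbor transfer is known from the
cuprates,\cite{pavarini01} where the reduction to one band also generates
density-dependent transfer.\cite{jiang} The third-order term in Eq.~(\ref{J2})
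extends the ferromagnetic kinetic exchange through a nonmagnetic
bridge\cite{penc,huang} to a bridge that carries a spin. Further-neighbor exchange
from virtual orbital excitations was found earlier in the Kugel-Khomskii
model.\cite{brzezicki} Equations (\ref{H2})--(\ref{H4}) collect all such terms
through order $U^{-2}$ and can be evaluated with any real multi-orbital TB fit of an
orbitally nondegenerate $d^1$ insulator. For MgVO$_3$ they confirm the need for a
two-dimensional model, since $J_x$ is a fifth to a quarter of $J_{1y}$. The main
frustration, however, is found within the chains, and it has the size suggested by
the susceptibility data.

\begin{thebibliography}{99}
\bibitem{okamoto} K. Okamoto and K. Nomura, Phys. Lett. A {\bf 169}, 433 (1992).
\bibitem{anderson} P. W. Anderson, Phys. Rev. {\bf 115}, 2 (1959).
\bibitem{kugel} K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. {\bf 25}, 231 (1982).
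\bibitem{mazurenko} V. V. Mazurenko, F. Mila, and V. I. Anisimov, Phys. Rev. B
{\bf 73}, 014418 (2006).
\bibitem{tsirlin} A. A. Tsirlin, O. Janson, and H. Rosner, Phys. Rev. B {\bf 84},
144429 (2011).
\bibitem{morre} E. Morr\'e, C. Geibel, and U. L\"ow, as quoted in
Ref.~\onlinecite{chk}.
\bibitem{choukroun} J. Choukroun {\em et al.}, Eur. Phys. J. B {\bf 14}, 655 (2000).
\bibitem{chk} I. Chaplygin, R. Hayn, and K. Koepernik, arXiv:cond-mat/9906385 (1999).
\bibitem{slater} J. C. Slater and G. F. Koster, Phys. Rev. {\bf 94}, 1498 (1954).
\bibitem{andersen} O. K. Andersen, W. Klose, and H. Nohl, Phys. Rev. B {\bf 17},
1209 (1978).
\bibitem{takahashi} M. Takahashi, J. Phys. C {\bf 10}, 1289 (1977).
\bibitem{majumdar} C. K. Majumdar and D. K. Ghosh, J. Math. Phys. {\bf 10}, 1388
(1969).
\bibitem{pavarini} E. Pavarini {\em et al.}, Phys. Rev. Lett. {\bf 92}, 176403 (2004).
\bibitem{pavarini01} E. Pavarini {\em et al.}, Phys. Rev. Lett. {\bf 87}, 047003
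(2001).
\bibitem{jiang} S. Jiang, D. J. Scalapino, and S. R. White, arXiv:2303.00756 (2023).
\bibitem{penc} K. Penc, H. Shiba, F. Mila, and T. Tsukagoshi, Phys. Rev. B {\bf 54},
4056 (1996).
\bibitem{huang} Z. Huang {\em et al.}, Phys. Rev. Research {\bf 2}, 033430 (2020).
\bibitem{brzezicki} W. Brzezicki, J. Dziarmaga, and A. M. Ole\'s, Phys. Rev. Lett.
{\bf 109}, 237201 (2012).
\end{thebibliography}
\end{document}
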